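# Relative Chow–Künneth decompositions in mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a projective morphism with regular source and fibers of dimension at most two admits a relative Chow–Künneth decomposition over any field or excellent Dedekind domain, for instance over $\mathbf Z$. This extends a theorem of Müller-Stach and Saito from complex threefolds to arithmetic threefolds, and to degenerating families of curves and surfaces over arithmetic bases of any dimension. In mixed characteristic the decomposition theorem and the relative hard Lefschetz theorem are not available, and we prove them for these morphisms at the same time.

## Introduction

Let $B$ be the spectrum of a field or of an excellent Dedekind domain. Let $f:X\to S$ be a surjective projective morphism of integral quasi-projective $B$-schemes, with $X$ regular of dimension $N$, see (1.1). Let $\eta$ be the class of a relatively ample line bundle. We consider the relative Chow motive $M=f_*\mathbf 1_X$ over $S$ and, for each prime $\ell$, the complex $K=Rf_*\mathbf Q_\ell[N]$ on $S[1/\ell]$. For complex varieties, [BBD] gives
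$$K\cong\bigoplus_{i,Z}\mathrm{IC}_Z(\mathcal L^i_Z)[-i],\qquad \eta^i:{}^p\mathcal H^{-i}K\xrightarrow{\ \sim\ }{}^p\mathcal H^iK(i)\quad(i>0).\tag{0.1}$$
Here $Z\subset S$ is closed and irreducible, and $\mathcal L^i_Z$ is a local system on a dense open subset of $Z$.

Corti and Hanamura [CH] conjectured that the first isomorphism comes from a decomposition of $M$. Müller-Stach and Saito [MS, Theorem 1] proved this for nonconstant morphisms of smooth complex threefolds, starting from (0.1) and using Hodge modules. In mixed characteristic (0.1) is itself an open problem: over a discrete valuation ring it contains the local invariant cycle conjecture. Our main result is as follows.

**Theorem 1.** *Assume that all fibers of $f$ have dimension at most $2$. Then there is a finite decomposition $M=\bigoplus_{i,Z}M_{i,Z}$, with $M_{i,Z}$ supported on $Z$, having the following properties.*

*(a) For every prime $\ell$, the realization of $M_{i,Z}[N]$ on $S[1/\ell]$ is of the form $\mathrm{IC}_Z(\mathcal L^i_Z)[-i]$.*

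*(b) For $i>0$, the class $\eta^i$ induces an isomorphism $M_{-i,Z}\cong M_{i,Z}(i)[2i]$.*

*In particular both assertions of (0.1) hold for $f$.*

Over a perfect field, $\mathrm{End}(M)$ is the ring of relative correspondences $\mathrm{CH}_N(X\times_SX)_{\mathbf Q}$, see [Ji]. So the case $B=\operatorname{Spec}\mathbf C$, $N=3$ is the theorem of [MS]. We impose no flatness or semistability, and $S$ may be singular. One set of projectors serves for all $\ell$. The local systems are not claimed to be semisimple, since this fails for a Tate curve over $\mathbf Q_p$.

For threefolds we can also drop regularity.

**Corollary 1.** *Let $X$ be any integral quasi-projective $B$-scheme of dimension at most $3$. There is a Chow motive $\mathbf{IC}_X$ over $X$ whose realization is $\mathrm{IC}_X(\mathbf Q_\ell)[-N]$ for every $\ell$. If $f:X\to S$ is surjective, projective and nonconstant, then $f_*\mathbf{IC}_X$ has a decomposition satisfying (a).*

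Over $\mathbf C$ the construction also allows fibers of large dimension.

**Theorem 2.** *Let $B=\operatorname{Spec}\mathbf C$. The conclusion of Theorem 1 holds if $\dim X-\dim S\le2$ and*
$$2\dim f^{-1}(z)\le\dim X-\dim Z+1$$
*for a general point $z$ of every closed irreducible $Z\ne S$.*

Raising any of the bounds in Theorems 1 and 2 by one would imply an open case of the standard conjectures for all complex threefolds, see (2.7). We do not prove the general conjecture, nor Theorem 2 in mixed characteristic.

For complex varieties, de Cataldo and Migliorini treated semismall maps [dCM1], and resolutions of threefolds modulo homological equivalence [dCM3]. Degenerations of abelian or Tate type are studied in [Wi] and [CDN]. In characteristic zero the first assertion of Corollary 1 is known, and Rastogi and Vaish [RV] prove it with a stronger uniqueness property. In mixed characteristic with $\dim S=1$, the $\ell$-adic part of Theorem 1 follows from the weight-monodromy theorem for surfaces ([RZ], [dJ]). For a weight-monodromy theorem which is local on the source, see [HZ].

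We construct the projectors first, and only afterwards show that their images realize to intersection complexes. The first step uses Murre's Picard motive [Mu] and lifts idempotents modulo a nil ideal, in the spirit of [CH] and [Wi]. The second step studies the intersection forms of the fibers, whose role was discovered in [dCM2]. We determine their kernels without Hodge theory. The hardest case, that of surfaces in a regular fourfold, adapts the harmonic theory of [Sa] and [GN] to a divisor with a non-proper component. For cycles in degenerations over a trait, that theory was used in [BGS] and [Kü].

**Convention.** Motives have rational coefficients, and $\langle j\rangle$ means $(j)[2j]$. Cohomology has coefficients in $\mathbf Q_\ell$, with $\ell$ invertible at the point considered. Tate twists are omitted over strictly local schemes.

## 1. Preliminaries

**1.1. Stalks and costalks.** For a point $t$ of a $B$-scheme of finite type, lying over $b\in B$, set
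$$\delta(t)=\operatorname{trdeg}\kappa(t)/\kappa(b)+\dim\overline{\{b\}}.$$
By $N$ we mean the value of $\delta$ at the generic point of $X$. Let $\xi$ be the generic point of $S$. For $s\in S$ put $n_s=N-\delta(s)$. This is the dimension of the local rings of $X$ at the closed points of $X_s$. Thus $\dim X_\xi=n_\xi$, and $\dim X_s<n_s$ for $s\neq\xi$.

We use Gabber's theorems on finiteness, affine vanishing, absolute purity and duality [ILO, XIII, XV–XVII]. Let $S_{(s)}$ be a strict localization at $s$. For $G\in D^b_c(S[1/\ell],\mathbf Q_\ell)$ set
$$\mathrm{St}^a_sG=H^{a-\delta(s)}(S_{(s)},G),\qquad \mathrm{Co}^a_sG=H_s^{a-\delta(s)}(S_{(s)},G),$$
$$L^a_s(G)=\operatorname{Im}(\iota:\mathrm{Co}^a_sG\to \mathrm{St}^a_sG).$$
Verdier duality $\mathbf D$ exchanges $\mathrm{St}^a$ and $\mathrm{Co}^{-a}$. The subcategory ${}^pD^{\le0}$ is defined by $\mathrm{St}^a_s=0$ for $a>0$ and all $s$, and ${}^pD^{\ge0}$ by $\mathrm{Co}^a_s=0$ for $a<0$ and all $s$. In any cohomology group of $G$, we write $P_{\le b}$ for the image of the corresponding group of ${}^p\tau_{\le b}G$.

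Let $G$ be supported on $Z=\overline{\{z\}}$, with $\mathrm{St}^a_zG=0$ for $a\ne i$. Then $G$ is of the form $\mathrm{IC}_Z(\mathcal L)[-i]$ if and only if, for all $t\ne z$,
$$\mathrm{Co}^a_tG=0\ \ (a\le i),\qquad \mathrm{St}^a_tG=0\ \ (a\ge i).\tag{1.1.1}$$
This has the following consequence.

(1.1.2) *If $G$ is a direct sum of shifted intersection complexes, then $L^a_z(G)$ is functorially the generic stalk of the part of ${}^p\mathcal H^aG$ with strict support $\overline{\{z\}}$.*

Put $n=n_s$. Replace $S$ by $S_{(s)}$, and let $F$ be the closed fiber. Since $\mathbf DK\cong K$,
$$\mathrm{St}^a_sK=H^{n+a}(F),\qquad \mathrm{Co}^a_sK=H_F^{n+a}(X)=H^{n-a}(F)^\vee,\tag{1.1.3}$$
and $\iota$ is given by the intersection pairing $\int xy$ on $H^*_F(X)$. So $L^a_s(K)$ and $L_s^{-a}(K)$ are dual, and they vanish unless $|a|\le2\dim X_s-n_s$.

For fixed $\ell$, only finitely many $s$ have $L_s^*(K)\neq0$. Indeed, choose a stratification by regular strata $z:Z\to S[1/\ell]$ such that $z^!K$ is lisse. At a non-generic point of $Z$, the map $\iota$ for $K$ factors through the map $\iota$ for $z^!K$. The latter is zero by purity.

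**1.2. Relative motives.** We work with constructible Beilinson motives. They have the six operations, duality, absolute purity and continuity with respect to limits of schemes [CD1], and compatible $\ell$-adic realizations [CD2].

They also carry a weight structure, whose objects of weight $0$ are called Chow motives ([He], [Bo]). The direct factors of $M\langle j\rangle$ have weight $0$. For an immersion $z$, the functor $z^*$ preserves weights $\le0$ and $z^!$ preserves weights $\ge0$. If $G$ has weights $\le0$ and $G'$ has weights $\ge0$, then $\operatorname{Hom}(G,G'[1])=0$. The localization triangle and continuity therefore give:

(1.2.1) *For such $G$ and $G'$, a morphism $G\to G'$ defined over an open subset, or over the local scheme of a point, extends to the whole scheme.*

Motives over a field are unchanged by passing to its perfect closure, which we do tacitly. For $V$ projective over a field, let $h(V)$ be the direct image of $\mathbf 1_V$. Then $\operatorname{Hom}(h(V),\mathbf 1\langle-j\rangle)=\mathrm{CH}_j(V)_{\mathbf Q}$, see [Ji]. Let $\epsilon$ be the inclusion of $s$ in $S_s:=\operatorname{Spec}\mathcal O_{S,s}$. Base change and duality give
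$$\epsilon^*M=h(X_s),\qquad \epsilon^!M=h(X_s)^\vee\langle-n_s\rangle,$$
$$\operatorname{Hom}(\epsilon^*M,\epsilon^!M)=\mathrm{CH}_{n_s}(X_s\times_s X_s)_{\mathbf Q}.\tag{1.2.2}$$

**1.3. Motives of level at most one.** Over a field, let $\mathcal A^{2j}$ be the category of Artin motives twisted by $\langle-j\rangle$. Let $\mathcal A^{2j+1}$ be the category of direct factors of motives $h^1(C)\langle-j\rangle$, with $C$ a smooth projective curve. Let $\mathcal A$ consist of the finite direct sums of such objects. We need the following facts, see [Mu], [Sc].

(i) Each $\mathcal A^q$ is semisimple abelian. Its $\ell$-adic realization is exact, faithful and concentrated in degree $q$, and has dimension independent of $\ell$.

(ii) We have $\operatorname{Hom}(\mathcal A^q,\mathcal A^{q'})=0$ for $q<q'$. So an endomorphism in $\mathcal A$ which is zero on cohomology is nilpotent.

(iii) For $V$ smooth projective, $h(V)=h^0(V)\oplus h^1(V)\oplus h^{>1}(V)$, where $h^q(V)\in\mathcal A^q$ realizes to $H^q(V)$ for $q=0,1$.

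(iv) A correspondence of codimension at most $1$ between smooth projective $V$ and $V'$ factors through an object of $\mathcal A$.

For (iv) it suffices to see that the projector of $h^{>1}(V)\otimes h^{>1}(V')$ kills $\mathrm{CH}^0$ and $\mathrm{CH}^1$, and we may extend scalars to the algebraic closure. The case of $\mathrm{CH}^0$ is clear. On $\mathrm{CH}^1$ the projector kills $\operatorname{Pic}(V)\oplus\operatorname{Pic}(V')$. It also acts by zero on the quotient, which embeds in $H^1(V)\otimes H^1(V')$. Being idempotent, it is zero.

**1.4. Frobenius weights.** Finitely many projective schemes over a field, with line bundles on them and morphisms between their motives and duals, descend to a finitely generated ring. The Frobenius of a suitable closed point then grades their geometric cohomology by weights, compatibly with the given morphisms.

By [De] and [dJ], $H^q(V)$ has weights $\le q$ for $V$ projective. Its part of weight $q$ injects into $H^q(V')$ for any surjection $V'\to V$ with $V'$ projective. If $V$ is regular, then $H^q(V)$ is pure, because by duality it injects into the cohomology of a smooth alteration.

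**1.5. Lemma.** *In (i) and (ii) the ground field is separably closed.*

*(i) Let $V$ be connected, regular and projective of dimension $e\ge2$, with $\eta$ ample. Let $x$ be a $\mathbf Q$-divisor with $x\eta^{e-1}=0$. Then $x^2\eta^{e-2}\le0$, and in case of equality the class of $x$ in $H^2(V)$ is zero.*

*(ii) Let $V$ and $C$ be regular and projective, with $C$ a disjoint union of curves $C_b$. Let $\rho:H^1(V)\to H^1(C)$ be an integral combination of pull-backs between components. For positive integers $w_b$, the form $\sum_bw_b\int_{C_b}xy$ is nondegenerate on $\operatorname{Im}\rho$.*

*(iii) Let $W$ be regular and projective over $S_{(s)}$, of dimension $3$ at every closed point, with no component contained in the closed fiber $W_0$. For a $\mathbf Q$-divisor $x$ supported in $W_0$ we have $\eta x^2\le0$. In case of equality the class of $x$ in $H^2(W)$ is zero.*

*Proof.* Assertion (i) is the Hodge index theorem, combined with the fact that a numerically trivial divisor has an algebraically trivial multiple [SGA6, XIII].

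For (ii), pass to the algebraic closure. The reduced identity components of the Picard schemes contain no torus, since $H^1$ is pure. So $\rho$ comes from a homomorphism between their abelian quotients. Its image is thus the rational Tate module of an abelian subvariety of the Jacobian of the normalization of $C$. The given form comes from a polarization, and a polarization restricts to a polarization.

For (iii), choose $g$ in the maximal ideal which vanishes on no component of $W$. Write $\operatorname{div}g=\sum m_aG_a$ and $x=\sum m_ax_aG_a$, where $x_a=0$ unless $G_a\subset W_0$. Since $\operatorname{div}g$ is principal,
$$\eta x^2=-\sum_{a<b}m_am_b(x_a-x_b)^2\,\eta G_aG_b\le0,$$
where the sum is over pairs with at least one member in $W_0$. In case of equality, $x_a$ is constant on each connected component of $\operatorname{div}g$. These components correspond to those of $W$, as the base is henselian. So on each component of $W$, the divisor $x$ is a rational multiple of $\operatorname{div}g$. $\square$

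**1.6. Lemma.** *If the fibers of $f$ have dimension at most $2$, then $\eta^i:L^{-i}_s(K)\to L^i_s(K)$ is bijective for all $i>0$ and all $s$.*

*Proof.* By duality it suffices to prove injectivity.

For $s=\xi$ we have $L^a_\xi(K)=H^{n+a}(F)$ with $F$ regular of dimension $n\le2$. Only $(n,i)=(2,1)$ needs an argument. Let $C$ be the generic member of a very ample multiple of $\eta$, taken over the separable closure of its field of definition. Then $C$ is regular, and $H^1(F)\to H^1(C)$ is injective by affine vanishing and duality. Now apply (1.5)(ii).

For $s\ne\xi$ the spaces vanish unless $(n,i)=(3,1)$. In that case $\mathrm{Co}^{-1}_sK$ has the two-dimensional components of $F$ as a basis. If $\eta\,\iota x=0$, then $x$ lies in the kernel of the form $\eta xy$. This kernel is spanned by rational vectors, and these are killed by $\iota$ by (1.5)(iii). $\square$

In the rest of this section we replace $S$ by $S_{(s)}$, with $s\ne\xi$, and put $n=n_s$. Let $g$ be an element of the maximal ideal which vanishes on no component of $X$, and let $Y=\operatorname{div}g\subset X$.

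**1.7. Lemma.** *Let $c\in H_F^{n+a-2}(Y)$. Then the product $c\cdot[Y]\in\mathrm{Co}^a_sK$ and the restriction $c|_F\in\mathrm{St}_s^{a-2}K$ both lie in $P_{\le a-1}$.*

*Proof.* Let $v$ be the inclusion of $\{g=0\}$ in $S$, and $w$ that of the complement. Since $w$ is an affine open immersion, $w_!$ is perverse exact. Hence $v^*\,{}^p\tau_{\ge a}K\in{}^pD^{\ge a-1}$, and $\mathrm{Co}^{a-2}_s$ vanishes on this complex. It follows that
$$H_F^{n+a-2}(Y)=\mathrm{Co}^{a-2}_s(v^*K)$$
is a quotient of $\mathrm{Co}^{a-2}_s(v^*\,{}^p\tau_{\le a-1}K)$.

Both operations in the statement are natural in the complex. For the restriction this is clear. The product with $[Y]$ is induced by the morphism $v^*G\to v^!G[2]$ given by the class of $g$ in $H^2_{\{g=0\}}(S)$. $\square$

**1.8. Fibers with normal crossings.** Until the end of this section assume that
$$Y=\sum_{i\ge0}m_iY_i,\qquad m_0=1,$$
where $Y_1,Y_2,\dots$ are the irreducible components of $F$. The divisor $Y_0$ may be empty or disconnected. We assume that the $Y_i$ and all their intersections $Y_{ij},Y_{ijk},\dots$ are regular of the expected codimension. All of them except $Y_0$ are projective over the residue field.

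For $q\le2$, let $\mathcal D^q$ be the space of families $c=(c_i)_{i\ge0}$ with $c_i\in H^q_{F\cap Y_i}(Y_i)$. For $q=2$ we require $c_i$ to be a $\mathbf Q_\ell$-combination of divisors of $Y_i$ contained in $F$. For $q\le1$ we have $c_0=0$ by purity. For $q=0,2$ we call $c$ *rational* if its coefficients can be taken in $\mathbf Q$. Set
$$\sigma c=\sum_im_i\,(Y_i\to X)_*c_i\in H^{q+2}_F(X),\qquad(\rho c)_{ij}=(c_j-c_i)|_{Y_{ij}}.$$
For families of classes on the $Y_{ij}$ put
$$\langle u,u'\rangle=\sum_{i<j}m_im_j\int_{Y_{ij}}u_{ij}u'_{ij}.$$
Since $Y$ is principal, the restriction of $\sigma c$ to $Y_i$ is $\sum_{j\ne i}m_j(Y_{ij}\to Y_i)_*(\rho c)_{ij}$. Therefore
$$\int\sigma c\cdot\sigma c'\cdot\eta^{n-q-2}=-\langle\rho c,\eta^{n-q-2}\rho c'\rangle.\tag{1.8.1}$$

Let $\mathcal C$ be the space of families $h=(h_{ij})$ of locally constant $\mathbf Q$-valued functions on the $Y_{ij}$, with $h_{ji}=-h_{ij}$. Set
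$$(\rho h)_{ijk}=h_{ij}+h_{jk}+h_{ki},\qquad(\gamma h)_i=\sum_{j\ne i}m_jh_{ij}[Y_{ij}].$$
Then $\gamma h\in\mathcal D^2$ and $\sigma\gamma h=0$. For $n\ge3$ and any classes $c_i\in H^2_{F\cap Y_i}(Y_i)$, the projection formula gives
$$\langle\rho c,\eta^{n-3}h\rangle=-\sum_im_i\int_{Y_i}\eta^{n-3}c_i\,(\gamma h)_i.\tag{1.8.2}$$

On $Y_{ij}$ the class of $m_iY_i+m_jY_j$ equals $-\sum_{k\neq i,j}m_k[Y_{ijk}]$. Hence $(\rho\gamma h)_{ij}=\sum_km_k(\rho h)_{ijk}[Y_{ijk}]$, and so
$$\langle\rho\gamma h,\eta^{n-3}h'\rangle=(\rho h,\rho h'):=\sum_{i<j<k}m_im_jm_k\int_{Y_{ijk}}\eta^{n-3}(\rho h)_{ijk}(\rho h')_{ijk}.\tag{1.8.3}$$
The form $(\ ,\ )$ is positive definite on $\rho\,\mathcal C$.

**1.9. Lemma.** *If $c\in\mathcal D^q$ and $\rho c=0$, then $\sigma c\in P_{\le q+1-n}$.*

*Proof.* Let $T=F\cap Y_0$. We use the weights of (1.4). The Mayer–Vietoris spectral sequence of $F=\bigcup_{i\ge1}Y_i$ degenerates at $E_2$ by purity. So there is $e\in H^q(F)$ of weight $q$ with $e|_{Y_i}=c_i$ for $i\ge1$.

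The class $c_0|_T$ is zero or a combination of first Chern classes, so it has weight $q$. Thus $e|_T-c_0|_T$ has weight $q$ and vanishes on every $Y_{0i}$. By (1.4) it is zero. The exact sequence
$$H^q_F(Y)\to H^q(F)\oplus H^q_T(Y_0)\to H^q(T)$$
now gives $\hat c\in H^q_F(Y)$ restricting to all the $c_i$. We have $\sigma c=\hat c\cdot[Y]$, and (1.7) applies. $\square$

**1.10. Proposition.** *Let $(n,q)$ be one of $(2,0)$, $(3,0)$, $(3,1)$, $(4,2)$. If $c\in\mathcal D^q$ and $\iota\sigma c=0$, then $\sigma c\in P_{\le q+1-n}$.*

*Proof.* The element $c$ lies in the kernel of the bilinear form (1.8.1). We prove the conclusion for every element of this kernel. For even $q$ the form is rational on rational elements, so we may assume that $c$ is rational. By (1.9) it suffices to find $c'$ with $\sigma c'=\sigma c$ and $\rho c'=0$.

**Case 1** ($q=0$). The number $\langle\rho c,\eta^{n-2}\rho c\rangle$ is zero, and it is a positive combination of the squares of the values of $\rho c$. So $\rho c=0$.

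**Case 2** ($q=1$). The $Y_{ij}$ are curves, and $\rho c$ is orthogonal to $\rho\,\mathcal D^1$. So $\rho c=0$ by (1.5)(ii).

**Case 3** ($q=2$). The $Y_{ij}$ are surfaces. We will modify $c$ so that $\rho c$ becomes primitive. We claim that the linear form
$$\varphi(h)=\langle\rho c,\eta h\rangle$$
vanishes on $\ker\rho\subset\mathcal C$.

If $h=\rho t$ with $t\in\mathcal D^0$ rational, then $\eta h=\rho(\eta t)$. So $\varphi(h)=0$ by the assumption on $c$. The form $\langle\eta h,\eta h'\rangle$ is positive definite on $\mathcal C$. It therefore remains to treat those $h\in\ker\rho$ which are orthogonal to all $\rho t$ for this form.

For such $h$, formula (1.8.2) applied to $\eta t$ gives $\int_{Y_i}\eta^2(\gamma h)_i=0$ for $i\ge1$. Formulas (1.8.2) and (1.8.3) give
$$\sum_{i\ge0}m_i\int_{Y_i}\eta\,(\gamma h)_i^2=-(\rho h,\rho h)=0.$$
Every term is nonpositive, by (1.5)(i) for $i\ge1$ and by (1.5)(iii) for $i=0$. So every term vanishes, and $(\gamma h)_i$ has zero image in $H^2(Y_i)$ for all $i$. Since $c_i$ has support in $F$, formula (1.8.2) gives $\varphi(h)=0$. This proves the claim.

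By the claim there is $h\in\mathcal C$ with $\varphi(h')=-(\rho h,\rho h')$ for all $h'\in\mathcal C$. Put $c'=c+\gamma h$, so that $\sigma c'=\sigma c$. By (1.8.3) we have $\langle\rho c',\eta h'\rangle=0$ for all $h'$. This says that $\rho c'$ is primitive on each component of each $Y_{ij}$. Finally
$$\langle\rho c',\rho c'\rangle=-\int(\sigma c)^2=0,$$
so $\rho c'=0$ by (1.5)(i). $\square$

**1.11. Proposition.** *Let $n=3$, and let $W$ be the kernel of $H^3(F)\to\bigoplus_{i\ge1}H^3(Y_i)$. Then $W\subset\eta\cdot P_{\le-1}H^1(F)$.*

*Proof.* In the Mayer–Vietoris spectral sequence of $F$ we have
$$W=E_2^{1,2}=\operatorname{Coker}\Bigl(\rho:\bigoplus_{i\ge1}H^2(Y_i)\to\bigoplus_{1\le i<j}H^2(Y_{ij})\Bigr).$$
Let $\mathcal H\subset\mathcal C$ be defined by the conditions $h_{0j}=0$ and $\gamma h=0$. Divisor classes which are independent over $\mathbf Q$ remain independent over $\mathbf Q_\ell$. So by (1.8.2) and Poincaré duality on the $Y_i$, the form $\langle\ ,\ \rangle$ identifies $W^\vee$ with $\mathcal H\otimes\mathbf Q_\ell$.

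Let $h\in\mathcal H$. Formula (1.8.3) gives $\rho h=0$. Thus $h$ is a Čech cocycle for the closed covering $Y=\bigcup_{i\ge0}Y_i$. Through the Mayer–Vietoris spectral sequence with supports in $F$, it defines a class in $H^1_F(Y)$. By (1.7) the restriction $\hat h$ of this class to $F$ lies in $P_{\le-1}H^1(F)$.

The class $\eta\hat h$ belongs to $W$ and is represented by $(\eta h_{ij})$. Since $\langle\eta h,h'\rangle$ is positive definite on $\mathcal H$, these classes span $W$. $\square$

## 2. Proof of the main theorems

In (2.1) and (2.2) we assume
$$\dim X_\xi\le2,\qquad2\dim X_s\le n_s+1\quad(s\ne\xi).\tag{2.0.1}$$
This holds under the hypothesis of either theorem.

Let $S'$ be a nonempty open subset of $S$, or a local scheme $S_s$. Let $I(S')\subset\operatorname{End}(M|_{S'})$ be the two-sided ideal of endomorphisms whose restriction to $\xi$ factors through an object of $\mathcal A$. Let $J(S')\subset I(S')$ be the ideal of those which act by zero on $L^a_t(K)$ for all $a$, all $t\in S'$ and all $\ell$.

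**2.1. Lemma.** *Every $\alpha\in J(S')$ is nilpotent.*

*Proof.* An endomorphism vanishing on an open set factors through an object supported on the complement. So if two endomorphisms vanish on $U$ and $U'$ respectively, their product vanishes on $U\cup U'$. By continuity and quasi-compactness, an endomorphism is therefore nilpotent as soon as it is nilpotent over every local scheme.

We prove nilpotence over $S_t$ by induction on $n_t$. First we show that some power $\alpha'$ of $\alpha|_{S_t}$ factors as
$$M\xrightarrow{\,u\,}\epsilon_*T\xrightarrow{\,v\,}M\qquad\text{with }T\in\mathcal A.$$
For $t=\xi$ this holds by definition. For $t\ne\xi$, some power $\alpha'$ vanishes on $S_t\setminus\{t\}$ by induction. It then comes from a morphism $\epsilon^*M\to\epsilon^!M$, that is, from an $n_t$-cycle on $X_t\times_t X_t$, see (1.2.2). Lift this cycle to products of smooth projective alterations [dJ] of the components of $X_t$. The lifts have codimension at most $1$ by (2.0.1), so (1.3)(iv) gives the factorization.

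Now $(uv)^2=u\alpha'v$ acts by zero on the cohomology of $T$, because this cohomology is $L^*_t$ of the realization of $\epsilon_*T$. By (1.3)(ii), $uv$ is nilpotent. Hence so is $\alpha'=vu$. $\square$

**2.2. Proposition.** *Assume (2.0.1), and assume that $\eta^i:L_s^{-i}(K)\to L^i_s(K)$ is bijective for all $i>0$, $s$ and $\ell$. Then there is a finite decomposition $M=\bigoplus_{i,s}M_{i,s}$ satisfying (b) of Theorem 1, with $M_{i,s}$ supported on $\overline{\{s\}}$, such that the realization $K_{i,s}$ of $M_{i,s}[N]$ satisfies, for every $\ell$,*
$$L^a_t(K_{i,s})=0\qquad\text{for }(a,t)\ne(i,s).\tag{2.2.1}$$

*Proof.* **Step 1** (local projectors). Fix $(i,s)\ne(0,\xi)$ and put $n=n_s$. We construct $T'_i\in\mathcal A^{n+i}$ and $v_i:T'_i\to\epsilon^!M$ such that $\iota v_i$ has image $L^i_s(K)$ on cohomology.

Let $V_\lambda$ be smooth projective alterations of the components of $X_s$, of dimensions $d_\lambda$. For $i\le0$ we have $q_\lambda:=2d_\lambda-n+i\le1$ by (2.0.1). Set
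$$T'_i=\bigoplus_{q_\lambda\ge0}h^{q_\lambda}(V_\lambda)\langle d_\lambda-n\rangle,$$
and let $v_i$ be induced by the duals of the maps $h(X_s)\to h(V_\lambda)$.

By (1.1.3) and (1.4), $\mathrm{Co}^i_sK$ has weights $\ge n+i$, and the image of $v_i$ is its part of weight $n+i$. The group $\mathrm{St}^i_sK$ has weights $\le n+i$. The map $\iota$ preserves weights, as it comes from a morphism of motives over $\kappa(s)$. So $v_i$ has the required property.

For $i>0$ take $T'_i=T'_{-i}\langle-i\rangle$ and $v_i=\eta^iv_{-i}$. The property then follows from the hypothesis on $\eta$.

Let $u_i:\epsilon^*M\to(T'_{-i})^\vee\langle-n\rangle$ be the dual of $v_{-i}$. It is injective on $L^i_s(K)$, since $L^i_s(K)$ and $L_s^{-i}(K)$ are dual. Let $T_{i,s}$ be the image of $u_i\iota v_i$ in the semisimple category $\mathcal A^{n+i}$. Its realization is isomorphic to $L^i_s(K)$ for every $\ell$ invertible at $s$.

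By semisimplicity, the identity of $T_{i,s}$ factors through $u_i\iota v_i$. Thus $\epsilon_*T_{i,s}$ is a direct factor of $M|_{S_s}$. Its projector $e_{i,s}$ acts on $L^a_s(K)$ as the identity for $a=i$, and as zero otherwise.

**Step 2** (global projectors). The set $\Lambda$ of pairs $(i,s)\ne(0,\xi)$ with $T_{i,s}\ne0$ is finite, by (1.1) applied to $\ell=2$ and $\ell=3$.

Let $(i,s)\in\Lambda$, and let $z$ be the inclusion of $\overline{\{s\}}$. The projector $e_{i,s}$ comes from a morphism $z^*M\to z^!M$ defined at the generic point. By (1.2.1) this morphism extends to $\overline{\{s\}}$. We obtain $\theta_{i,s}\in I(S)$ which extends $e_{i,s}$ and vanishes outside $\overline{\{s\}}$. By induction on $\delta(s)$ define
$$\theta'_{i,s}=\Bigl(1-\sum\theta'_{j,t}\Bigr)\theta_{i,s},$$
where the sum is over the $(j,t)\in\Lambda$ with $t\in\overline{\{s\}}$ and $t\ne s$. Then $\theta'_{i,s}$ acts as the identity on $L^i_s(K)$, and as zero on all other $L^a_t(K)$.

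So the $\theta'_{i,s}$ are orthogonal idempotents modulo the nil ideal $J(S)$. They lift to orthogonal idempotents $\pi_{i,s}\in I(S)$. Put $\pi_{0,\xi}=1-\sum\pi_{i,s}$, and let $M_{i,s}$ be the image of $\pi_{i,s}$. Then (2.2.1) holds.

For $s\neq\xi$, the restriction of $\pi_{i,s}$ to $S\setminus\overline{\{s\}}$ is an idempotent in a nil ideal, hence zero. For $(i,s)\in\Lambda$, the idempotents $\pi_{i,s}|_{S_s}$ and $e_{i,s}$ are congruent modulo $J(S_s)$, hence conjugate. Thus $M_{i,s}|_{S_s}\cong\epsilon_*T_{i,s}$.

**Step 3** (Lefschetz isomorphisms). For $i>0$ let
$$\lambda=\pi_{i,s}\,\eta^i\,\pi_{-i,s}:M_{-i,s}\to M_{i,s}\langle i\rangle.$$
Over $S_s$ this is a morphism in $\mathcal A^{n-i}$ which is bijective on cohomology. So it is invertible there. By (1.2.1) its inverse extends to a morphism $\mu$ over $S$. Then $\mu\lambda-\pi_{-i,s}$ and $\lambda\mu-\pi_{i,s}$ belong to $J(S)$ by (2.2.1). They are nilpotent by (2.1), so $\lambda$ is an isomorphism. $\square$

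**2.3. Proof of Theorem 2.** Here (0.1) is known. By (1.1.2) it gives the hypothesis of (2.2) on $\eta$. By (1.1.2) and (2.2.1), the direct factor $K_{i,s}$ of $K$ has perverse cohomology only in degree $i$, with strict support $\overline{\{s\}}$. So we may take $M_{i,Z}=M_{i,s}$ for $Z=\overline{\{s\}}$. $\square$

In the situation of Theorem 1, Proposition (2.2) applies by (1.6). It remains to prove the following assertion for every $n$.

$(\mathrm I_n)$ *For every $f$ as in Theorem 1, each $K_{i,z}$ satisfies (1.1.1) at all points $t\ne z$ with $n_t\le n$.*

**2.4. Proposition.** *Let $f$ be as in Theorem 1, let $s\ne\xi$, and put $n=n_s$. Assume $(\mathrm I_{n-1})$. Then for $a\le0$,*
$$\ker(\iota:\mathrm{Co}^a_sK\to\mathrm{St}^a_sK)\subset P_{\le a-1}\mathrm{Co}^a_sK.$$

*Proof.* We have $\dim X_s\le\min(2,n-1)$. So by (1.1.3), $\mathrm{Co}^a_sK=0$ unless $(n,a)$ is one of
$$(2,0),\quad(3,-1),\quad(3,0),\quad(4,0).$$

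We first reduce to the situation of (1.8). Blow up on $X$ the ideal of $\overline{\{s\}}$, and apply the alteration theorem ([dJ], in the form [Te, Theorem 1.2.5]). We get a projective alteration $\nu:X'\to X$ with $X'$ regular, on which this ideal defines a Cartier divisor with strict normal crossing support.

By duality $\nu_*\nu^*=\deg\nu$, so $K$ is a direct factor of the corresponding complex for $X'$. It thus suffices to prove the assertion on $X'$ for classes in the image of $\nu^*$. If $n\le3$, the fibers of $X'\to S$ still have dimension at most $2$ near $s$. If $n=4$, then $H^4_F(X)$ is spanned by cycle classes. Their pull-backs are cycle classes supported in the closed fiber, by (1.2).

Shrink $S$ so that the ideal of $\overline{\{s\}}$ is generated by functions $x_1,\dots,x_r$. Replace $S$ by $S\times\mathbf A^r$, and $s$ by the generic point of $\overline{\{s\}}\times\mathbf A^r$. By smooth base change this affects neither $n$ nor $\iota$ nor the filtration $P$.

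Put $g=\sum t_jx_j$, where the $t_j$ are the coordinates of $\mathbf A^r$. Locally on $X'$ some $x_k$ generates the ideal, and
$$g/x_k=t_k+\sum_{j\ne k}t_jx_j/x_k.$$
These equations define a divisor $Y_0$ which is smooth over $X'$. After strict localization we are therefore in the situation of (1.8). We write $X$ again for the new source.

**Case 1** ($(n,a)\ne(3,0)$). The classes in question are combinations of cycles on the $Y_i$. So they lie in $\sigma\mathcal D^{n+a-2}$, and (1.10) gives the assertion.

**Case 2** ($(n,a)=(3,0)$). Let $W\subset H^3(F)$ be as in (1.11). We first show that
$$W\cap P_{\le0}H^3(F)=0.\tag{2.4.1}$$
By (1.11), an element of the intersection has the form $\eta c$ with $c\in P_{\le-1}H^1(F)$. We view $c$ in $H^1(X)$ by proper base change.

Let $U$ be the complement of the closed point in $S_{(s)}$. By $(\mathrm I_{n-1})$, the complex $K|_U$ is a direct sum of shifted intersection complexes. By (1.6) and (1.1.2), $\eta$ induces an isomorphism ${}^p\mathcal H^{-1}K\to{}^p\mathcal H^1K$ over $U$. Hence
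$$\eta:\mathrm{Gr}^P_{-1}H^1(X_U)\to\mathrm{Gr}^P_1H^3(X_U)$$
is bijective. As $\eta c\in P_{\le0}$, we get $c|_{X_U}\in P_{\le-2}$.

The points $t$ of $U$ have $n_t\le2$. So by (1.1), ${}^p\tau_{\le-2}K|_U$ vanishes unless the generic fiber is a surface and $\dim S_{(s)}=1$. In that case
$$P_{\le-2}H^1(X_U)=H^1(U,f_*\mathbf Q_\ell).$$
The Stein factorization of each connected component of $X$ is then a strictly henselian trait. So on each component this space is spanned by the Kummer class of $g$. That class has residue $m_i\ne0$ along $Y_i$, whereas $c$ has no residues.

In all cases we get $c|_{X_U}=0$. Then $c=0$ by purity, and (2.4.1) follows.

Under the duality (1.1.3), the annihilator of $W$ is $\sigma\mathcal D^1$, and that of $P_{\le0}H^3(F)$ is $P_{\le-1}H^3_F(X)$. So (2.4.1) says
$$H^3_F(X)=\sigma\mathcal D^1+P_{\le-1}H^3_F(X).$$
The second summand is killed by $\iota$, because $\mathrm{St}^0_s({}^p\tau_{\le-1}K)=0$. The assertion now follows from (1.10). $\square$

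**2.5. Proof of Theorem 1.** We prove $(\mathrm I_n)$ by induction on $n$, the case $n<0$ being empty. Let $t\ne z$ with $n_t=n$, and put $G=K_{i,z}$. We may assume $t\in\overline{\{z\}}$, so that $t\ne\xi$. By induction, $G[i]$ is perverse on $S_t\setminus\{t\}$.

Let $i\le0$. Suppose that $\mathrm{Co}^a_tG\ne0$ for some $a\le i$, and take $a$ minimal. Then $G\in{}^pD^{\ge a}$ over $S_t$, so $P_{\le a-1}\mathrm{Co}^a_tG=0$. On the other hand, $\iota$ vanishes on $\mathrm{Co}^a_tG$ by (2.2.1). As $G$ is a direct factor of $K$, Proposition (2.4) gives
$$\mathrm{Co}^a_tG=P_{\le a-1}\mathrm{Co}^a_tG.$$
This is a contradiction. So the costalk condition in (1.1.1) holds for $i\le0$.

For $i>0$ the costalk condition follows from the isomorphism $K_{i,z}\cong K_{-i,z}(-i)[-2i]$ of (2.2).

The complexes $\mathbf DK_{-i,z}(-N)$ form another decomposition of $K$. They satisfy (2.2.1), the same perversity condition on $S_t\setminus\{t\}$, and the same Lefschetz isomorphisms. So they too satisfy the costalk condition. By duality this is the stalk condition for the $K_{i,z}$.

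This proves $(\mathrm I_n)$, and hence (a). Assertion (b) is part of (2.2). The second isomorphism of (0.1) follows from (1.6) and (1.1.2). $\square$

**2.6. Proof of Corollary 1.** Take a projective alteration $\nu:X'\to X$ with $X'$ regular. Its fibers have dimension at most $2$, so Theorem 1 applies to $\nu$.

The generic fiber of $\nu_*\mathbf 1$ is an Artin motive having $\mathbf 1$ as a direct factor. By (1.2.1), the projector onto this factor extends to an endomorphism $e$ of $\nu_*\mathbf 1$. The element $\pi_{0,\xi}\,e\,\pi_{0,\xi}$ is idempotent modulo $J(X)$. It lifts to an idempotent $p$ of $M_{0,X}$, whose image we call $\mathbf{IC}_X$. Its realization is a direct factor of a shifted intersection complex with strict support $X$, and is generically $\mathbf Q_\ell$. This gives the first assertion.

If $f$ is nonconstant, Theorem 1 also applies to $f\nu$. Let $\pi_{i,s}$ now be the projectors for $f\nu$. The idempotent $p$ acts on $(f\nu)_*\mathbf 1$, with image $f_*\mathbf{IC}_X$. Each $\pi_{i,s}$ acts on each $L^a_t$ by $0$ or $1$. So the elements $p\pi_{i,s}p$ with $(i,s)\ne(0,\xi)$ are orthogonal idempotents modulo $J(S)$.

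Lift them to orthogonal idempotents of $f_*\mathbf{IC}_X$, and add their complement. The resulting direct factors satisfy (2.2.1). Hence they satisfy (a), by (1.1.2). $\square$

**2.7. Remarks.** (i) Allowing a three-dimensional generic fiber includes the case $S=\operatorname{Spec}\mathbf C$. The conclusion would then give the algebraicity of the Künneth projectors of every smooth complex projective threefold.

(ii) Let $V\subset\mathbf P^r_{\mathbf C}$ be a smooth projective threefold with hyperplane class $h$. Let $S$ be the affine cone over $V$, with vertex $s$, and let $X$ be the total space of $\mathcal O_V(-1)$. Then $f$ is birational, and its only positive-dimensional fiber satisfies $\dim X_s=3$ and $2\dim X_s=n_s+2$. We have
$$L^0_s(K)=h\cdot H^2(V)=H^4(V),\qquad X\times_SX=\Delta\cup(V\times V).$$
Suppose that the projector $\pi_{0,s}$ exists. Its coefficient along $\Delta$ is zero, as one sees at the generic point. So it comes from some $\beta\in\mathrm{CH}^2(V\times V)_{\mathbf Q}$, and it acts on $H^4(V)$ by $-h\circ\beta$. Thus $-\beta$ inverts $h:H^2(V)\to H^4(V)$. This is the open case of the standard conjecture of Lefschetz type for $V$.
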